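\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\B{\mathbb{B}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\Aut{\operatorname{Aut}}
\def\id{\operatorname{id}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Stein manifolds with dense curves in their mapping spaces]{Stein manifolds with dense holomorphic curves in their mapping spaces}
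\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Stein manifolds $X$ for which $\cO(X,Y)$ contains a dense holomorphic disc for every connected complex manifold $Y$.
They are exactly those whose identity map is a limit of holomorphic self-maps with relatively compact images.
Dense discs were known to exist for bounded convex domains, by Kusakabe, and for bounded strictly spirallike pseudoconvex domains, by Chatterjee and Gorai.

We then show that an $n$-dimensional manifold $Y$ is Oka as soon as the single space $\cO(\B^n,Y)$ contains a dense entire curve, and that the dimension of the ball cannot be lowered.
Finally, we characterize the automorphisms of Stein manifolds which have universal maps to all connected complex manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ and $Y$ be complex manifolds (always assumed connected, second countable and of positive dimension), and give the space $\cO(X,Y)$ of holomorphic maps the compact-open topology.
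A map from a complex space $Z$ to $\cO(X,Y)$ is called holomorphic if the corresponding map $Z\times X\to Y$ is.
Following Kusakabe \cite{Kus}, we call a subset $\cS\subset\cO(X,Y)$ {\it $Z$-dominated} if some holomorphic map $Z\to\cS$ has dense image.
Our main question concerns the unit disc $Z=\D$: for which Stein manifolds $X$ is $\cO(X,Y)$ $\D$-dominated, whatever $Y$ may be?

Let us recall what is known.
Every complex manifold contains a dense holomorphic disc by Winkelmann \cite{Win}, and a generic disc is dense by Forstneri\v{c} and Winkelmann \cite{ForWin}.
Kusakabe \cite[Theorem 1.2]{Kus} proved that $\cO(\Omega,Y)$ is $\D$-dominated for every $Y$ if $\Omega\Subset\C^n$ is a convex domain, and observed that this fails for $\C$ and for annuli.
Chatterjee and Gorai \cite{ChaGor} extended his theorem to bounded pseudoconvex domains which are strictly spirallike.
This means that the flow of a globally asymptotically stable holomorphic vector field carries $\overline\Omega$ into $\Omega$ at all positive times.
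The following notion gives the complete answer.

\begin{defn}
A Stein manifold $X$ is {\it shrinkable} if $\id_X$ is a limit in $\cO(X,X)$ of maps whose images are relatively compact in $X$.
\end{defn}

Our first main result is proved in Section \ref{sec:disc}.

\begin{thm}\label{thm:disc}
The following conditions on a Stein manifold $X$ are equivalent:
\begin{enumerate}
\item $\cO(X,Y)$ is $\D$-dominated for every complex manifold $Y$.
\item $\cO(X,Y)$ is $\D$-dominated for every Stein manifold $Y$ of dimension $\dim X+1$.
\item $X$ is shrinkable.
\end{enumerate}
If they hold, then for every $Y$ the discs with dense image form a dense $G_\delta$ set in $\cO(\D,\cO(X,Y))$.
\end{thm}

The domains of \cite{Kus} and \cite{ChaGor} are shrinkable by means of their flows.
Condition (3) asks for no flow, no homotopy and no realization as a domain.
It holds for some manifolds which are not biholomorphic to any of those domains (Example \ref{ex:nontaut}).
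To our knowledge, no converse of this kind has been obtained before.

The failures of $\D$-dominability in \cite{Kus} are explained there by the reducibility of $\cO(X,Y)$ in a natural Zariski topology.
Theorem \ref{thm:disc} shows that there is a further obstruction (see Example \ref{ex:sibony}).

\begin{cor}\label{cor:irred}
There exist a bounded pseudoconvex balanced domain $X\subset\C^2$ and a bounded pseudoconvex domain $Y\subset\C^3$ such that $\cO(X,Y)$ is irreducible but not $\D$-dominated.
\end{cor}

Section \ref{sec:entire} deals with entire curves.
By \cite[Theorem 1.3]{Kus}, $Y$ is Oka if and only if $\cO(\Omega,Y)$ is $\C$-dominated for all bounded convex domains $\Omega$ of all dimensions.
Recently An, Du, Guo, Wang and Xie \cite{ADGWX} proved that strongly dominable manifolds are Oka.
They deduced that it suffices to test Runge approximation on compact convex sets in $\C^{\dim Y}$.
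Our second main result says that dense entire curves need only be tested on one source, which may be any bounded pseudoconvex domain of dimension at least $\dim Y$.

\begin{thm}\label{thm:entire}
Let $Y$ be a complex manifold of dimension $n$, and $X$ a Stein manifold with a bounded holomorphic map $X\to\C^n$ of rank $n$ at some point.
Let $\cP$ be the path component of $\cO(X,Y)$ containing the constant maps.
Then the following are equivalent:
\begin{enumerate}
\item $Y$ is Oka.
\item $\cP$ is $\C$-dominated.
\item Whenever two open subsets of $\cO(X,Y)$ both meet $\cP$, some entire curve in $\cO(X,Y)$ meets both of them.
\end{enumerate}
In particular, if $X$ is shrinkable and $\dim X\geq\dim Y$, then $Y$ is Oka if and only if $\cO(X,Y)$ is $\C$-dominated.
\end{thm}

The bound $\dim X\geq\dim Y$ is sharp (Example \ref{ex:sharp}).
Our contribution is that (3) implies strong dominability.
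The passage from there to (1) is the theorem of the preprint \cite{ADGWX}, on which none of our other results depends.

In Section \ref{sec:univ} we turn to universal maps.
A map $F\in\cO(X,Y)$ is {\it universal} for $\tau\in\Aut X$ if the sequence $\{F\circ\tau^j\}_{j\in\N}$ is dense in $\cO(X,Y)$.
Universal maps to all $Y$ exist for fixed-point-free automorphisms of bounded convex domains \cite[Theorem 1.5]{Kus}.
They also exist for generalized translations of those domains in \cite{ChaGor} whose closed Carath\'eodory balls are compact.
Writing $c_X$ for the Carath\'eodory pseudodistance, we obtain the exact condition.

\begin{thm}\label{thm:univ}
Let $X$ be a Stein manifold, $x_0\in X$ and $\tau\in\Aut X$.
The following are equivalent:
\begin{enumerate}
\item For every complex manifold $Y$, some map $X\to Y$ is universal for $\tau$.
\item $X$ is shrinkable and $\sup_{j\in\N}c_X(x_0,\tau^j(x_0))=\infty$.
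\end{enumerate}
\end{thm}

We close the introduction with some conventions.

\begin{rem}
(1) The space $\cO(X,Y)$ is a second countable Baire space, and composition of maps is continuous.
We identify $\cO(Z,\cO(X,Y))$ with $\cO(Z\times X,Y)$.
We fix a complete Riemannian distance $d$ on $Y$.
\\
(2) A Stein manifold $X$ is regarded as a closed submanifold of some $\C^N$.
Thus a map to $X$ has relatively compact image if and only if it is bounded.
By the Docquier--Grauert theorem, there is a holomorphic retraction $r:T\to X$ from an open neighborhood $T\subset\C^N$ of $X$.
\\
(3) The disc is shrinkable, and so is a product of two shrinkable manifolds.
We write $\D_R=\{z\in\C:|z|<R\}$.
\end{rem}

\section{Shrinkable manifolds and dense discs: Proof of Theorem \ref{thm:disc}}\label{sec:disc}

We first show that in a shrinkable manifold every compact set can be contracted through holomorphic maps.
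This uses a classical fact about iteration (cf. \cite{EarHam}), whose proof we include.

\begin{lem}\label{lem:iterate}
Let $X$ be a Stein manifold and $s\in\cO(X,X)$ a bounded map.
Then the iterates $s^k$ converge uniformly on $X$ to a constant map.
\end{lem}

\begin{proof}
Let $L=\overline{s(X)}$ and let $V\Subset X$ be a connected open neighborhood of $L$.
There is $\theta<1$ such that $\diam h(L)\leq\theta\diam h(V)$ for all bounded $h\in\cO(V)$.
Otherwise Montel's theorem would give $h\in\cO(V)$ with $\diam h(L)=\diam h(V)=1$, which is impossible because $h(V)$ is then an open neighborhood of the compact set $h(L)$.
For every coordinate function $h$ of $\C^N$ we get
\[
\diam h(s^{k+1}(V))\leq\diam h(s^k(L))\leq\theta\diam h(s^k(V)).
\]
Hence the decreasing compact sets $s^k(L)\supset s^{k+1}(X)$ shrink to a point.
\end{proof}

\begin{lem}\label{lem:contract}
Let $X$ be shrinkable and $V\Subset X$ open.
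Then there is a homotopy $h_t:\overline V\to X$, $t\in[0,1]$, from the inclusion to a constant map such that every $h_t$ is holomorphic on $V$.
\end{lem}

\begin{proof}
Choose a bounded $s\in\cO(X,X)$ so close to the identity on $\overline V$ that
\[
g_t(x)=r\bigl((1-t)x+ts(x)\bigr)
\]
is defined for all $(t,x)\in[0,1]\times\overline V$.
Since $s$ is defined on all of $X$, the maps $s^k\circ g_t$ form a homotopy from $s^k|_{\overline V}$ to $s^{k+1}|_{\overline V}$ for each $k\geq0$.
By Lemma \ref{lem:iterate}, some $s^m(X)$ lies in a coordinate ball.
Concatenate the first $m$ homotopies, and then contract that ball linearly.
\end{proof}

As in \cite[Lemma 2.1]{Kus}, we shall connect two maps along a segment by means of the following special case of a theorem of Forstneri\v{c}.

\begin{prop}[{\cite[Theorem 3.2]{For1}}]\label{prop:mergelyan}
Let $K_0\subset S\subset\C^m$ be compact polynomially convex sets such that $I=S\setminus K_0$ is an open line segment.
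Let $U\supset K_0$ be open, and let $f:U\cup I\to Y$ be holomorphic on $U$ and smooth on $I$.
Then $f$ is a uniform limit on $K_0$ of holomorphic maps from (varying) open neighborhoods of $S$ to $Y$.
\end{prop}

\begin{lem}\label{lem:join}
Let $X$ be shrinkable, $Y$ a complex manifold, and $\cU_0,\cU_1\subset\cO(X,Y)$ nonempty open sets.
Then there are a holomorphic disc $F:\D\to\cO(X,Y)$ and $c\in(0,1)$ with $F(0)\in\cU_0$ and $F(c)\in\cU_1$.
\end{lem}

\begin{proof}
Take $f_i\in\cU_i$ and a bounded $s\in\cO(X,X)$ such that $f_i\circ s\in\cU_i$ for $i=0,1$.
Choose an open set $V\Subset X$ containing $s(X)$.
Let $h_t$ be given by Lemma \ref{lem:contract}, with $h_1\equiv x_0$.
Let $L$ be the intersection of $X$ with a closed ball in $\C^N$ containing all the sets $h_t(\overline V)$, and put
\[
K_0=\{0,1\}\times L,\qquad S=K_0\cup([0,1]\times\{x_0\}).
\]
These compact subsets of $\R\times\C^N$ have polynomially convex slices over $\R$, so they are polynomially convex in $\C^{1+N}$.

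Near $\{i\}\times L$ consider the map $(z,x)\mapsto f_i(r(x))$.
Extend these two maps over the segment by a smooth path from $f_0(x_0)$ to $f_1(x_0)$ which is constant near its ends.
Proposition \ref{prop:mergelyan} gives an open set $W\supset S$ and a holomorphic map $G:W\to Y$ with $G(i,\cdot)$ so close to $f_i$ on $L$ that $G(i,s(\cdot))\in\cU_i$ for $i=0,1$.

Let $\Gamma_t:\overline V\to S$, $t\in[0,1]$, be the concatenation of the three homotopies $(0,h_t)$, $(t,x_0)$ and $(1,h_{1-t})$.
Its Bernstein polynomials
\[
P_m(t,x)=\sum_{k=0}^m\binom mk t^k(1-t)^{m-k}\,\Gamma_{k/m}(x)\in\C^{1+N}
\]
are continuous on $\C\times\overline V$ and holomorphic on $\C\times V$.
They satisfy $P_m(i,x)=(i,x)$ for $i=0,1$, and converge to $\Gamma_t(x)$ uniformly on $[0,1]\times\overline V$.
Fix $m$ with $P_m([0,1]\times\overline V)\subset W$.
By compactness, $P_m(\Delta\times\overline V)\subset W$ for some bounded open rectangle $\Delta\subset\C$ containing $[0,1]$.
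The map
\[
F(t)(x)=G\bigl(P_m(t,s(x))\bigr)
\]
is holomorphic on $\Delta\times X$, and $F(i)\in\cU_i$ for $i=0,1$.
It remains to identify $\Delta$ with $\D$ by a conformal map which fixes $0$ and sends $1$ to a positive number $c$.
\end{proof}

We now prepare the converse.
The idea is to place $X$ in a very thin tube.
Moving $X$ off itself inside the tube yields a self-map of very slow growth, and a normal family argument excludes this unless $X$ is shrinkable.
The growth estimate is the following.

\begin{lem}\label{lem:growth}
Let $B$ and $L$ be compact sets in a complex manifold $X$, where $B$ has nonempty interior.
There is $C>0$ such that
\[
\sup_Lv\leq C\Bigl(1-\sup_B\psi\Bigr)
\]
for all plurisubharmonic functions $v\geq0$ and $\psi\not\equiv-\infty$ on $X$ with $v+\psi\leq0$.
\end{lem}

\begin{proof}
Divide $v$ and $\psi$ by the finite number $1-\sup_B\psi\geq1$.
It then suffices to bound $\sup_Lv$ under the assumption $\sup_B\psi\geq-1$.
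On a connected manifold, a sequence of nonpositive plurisubharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ (cf. \cite[Theorem 3.2.12]{Hor}).
Hence the functions $\psi$ in question are bounded in $L^1_{\rm loc}$.
So are the functions $v$, since $0\leq v\leq-\psi$.
The sub-mean value inequality now bounds $v$ uniformly on $L$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $X$ be a Stein manifold which is not shrinkable.
Then there is a continuous plurisubharmonic function $\rho\geq0$ on $X$ such that the Stein manifold
\[
Y=\{(x,w)\in X\times\C:|w|<e^{-\rho(x)}\}
\]
has the following property: all maps in some open neighborhood $\cN\subset\cO(X,Y)$ of the zero section $(\id_X,0)$ take their values in $X\times\{0\}$.
\end{prop}

\begin{proof}
By assumption, there are a compact set $K\subset X$ and $\varepsilon>0$ such that
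\[
\cA=\Bigl\{f\in\cO(X,X):\sup_{x\in K}|f(x)-x|\leq\varepsilon\Bigr\}
\]
contains no bounded map.
For each $j\in\N$ there is a compact set $L_j\subset X$ such that
\begin{equation}\label{eq:large}
\sup_{L_j}|f|>j\quad\text{for all }f\in\cA.
\end{equation}
Indeed, otherwise we could exhaust $X$ by compact sets $K_m$ and find $f_m\in\cA$ with $|f_m|\leq j$ on $K_m$.
Since $X$ is closed in $\C^N$, a subsequence would converge to a bounded member of $\cA$.

Fix a compact set $B\subset X$ with nonempty interior, and let $C_j$ be the constant of Lemma \ref{lem:growth} for $B$ and $L_j$.
Choose a continuous convex increasing function $\chi:[0,\infty)\to[0,\infty)$ with $\chi(j)\geq jC_j$ for all $j$, and set $\rho(x)=\chi(|x|)$.

Let $(f,w):X\to Y$ be holomorphic with $f\in\cA$, and suppose that $w\not\equiv0$.
Then Lemma \ref{lem:growth} applies to $v=\rho\circ f$ and $\psi=\log|w|$.
Together with \eqref{eq:large}, it gives
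\[
jC_j\leq\chi(j)\leq\sup_{L_j}v\leq C_j\Bigl(1-\sup_B\log|w|\Bigr)\quad\text{for all }j\in\N.
\]
This is absurd for large $j$.
Hence $w\equiv0$ whenever $f\in\cA$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
The implication $(1)\implies(2)$ is trivial.

$(2)\implies(3)$:
Suppose that $X$ is not shrinkable, and take $Y$ and $\cN$ from Proposition \ref{prop:rigid}.
Let $(f,w):\D\times X\to Y$ define a dense disc.
This disc meets $\cN$, so $w(z,\cdot)\equiv0$ for all $z$ in a nonempty open subset of $\D$.
Thus $w\equiv0$.
But then the disc cannot approach a constant map with value outside $X\times\{0\}$, a contradiction.

$(3)\implies(1)$ and the last assertion:
We use Baire's theorem as in \cite{Kus}.
For a nonempty open set $\cU\subset\cO(X,Y)$, let $\cV\subset\cO(\D\times X,Y)$ be the open set of maps $f$ with $f(z,\cdot)\in\cU$ for some $z\in\D$.
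The dense discs form the intersection of the sets $\cV$ as $\cU$ runs through a countable base.
So it is enough to show that $\cV$ meets every nonempty open set $\cU_0\subset\cO(\D\times X,Y)$.

The set $\cU_1=\{g\in\cO(\D\times X,Y):g(0,\cdot)\in\cU\}$ is open and nonempty, and $\D\times X$ is shrinkable.
By Lemma \ref{lem:join}, there are $c\in(0,1)$ and a holomorphic map $F:\D\times\D\times X\to Y$ with
\[
F(0,\cdot,\cdot)\in\cU_0,\qquad F(c,0,\cdot)\in\cU.
\]
Put $z_k=1-k^{-2}$ and
\[
t_k(z)=c\Bigl(\frac z{z_k}\Bigr)^k,\qquad\zeta_k(z)=z\,\frac{z_k-z}{1-z_kz}.
\]
Since $z_k^k\to1$, these are self-maps of $\D$ for large $k$.
Moreover $(t_k(z),\zeta_k(z))\to(0,z)$ locally uniformly, while $(t_k(z_k),\zeta_k(z_k))=(c,0)$.
Therefore the map $(z,x)\mapsto F(t_k(z),\zeta_k(z),x)$ belongs to $\cU_0\cap\cV$ for large $k$.
\end{proof}

We finish the section with two examples.
The first proves Corollary \ref{cor:irred}.
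Recall from \cite[Definition 2.6]{Kus} that a closed subset of $\cO(X,Y)$ is {\it Zariski closed} if its preimage under every holomorphic map from a complex space is analytic.

\begin{ex}\label{ex:sibony}
We use a balanced version of a construction of Sibony \cite{Sib}.
Let $\{a_j\}$ be dense in $\C$, and choose $\varepsilon_j>0$ with $\sum\varepsilon_j=1$ and $\sum\varepsilon_j\log(1+|a_j|)<\infty$.
Put $p=(0,1/2)$ and
\[
u(z,w)=\sum_j\varepsilon_j\log\frac{|w-a_jz|}{1+|a_j|},\qquad X=\{x\in\D^2:u(x)<u(p)\}.
\]
The function $u$ is plurisubharmonic on $\D^2$, $u(p)$ is finite, and $u(\lambda x)=\log|\lambda|+u(x)$ for $|\lambda|\leq1$.
So $X$ is a pseudoconvex balanced domain which omits $p$.
It is dense in $\D^2$, because $u=-\infty$ on the lines $w=a_jz$.

The domain $X$ is not shrinkable.
Indeed, let $s\in\cO(X,X)$ have relatively compact image in $X$.
The terms of the homogeneous expansions of its two components are bounded by $1$ on $X$, hence on $\D^2$.
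Thus $s$ extends holomorphically to $\D^2$, and by density the extension takes values in $\overline{s(X)}\subset X$.
If a sequence of such maps converged to $\id_X$, the extensions would converge to $\id_{\D^2}$ by Vitali's theorem.
They would then eventually take the value $p\notin X$.
Consequently $\cO(X,Y)$ is not $\D$-dominated for the domain $Y\subset\D^3$ of Proposition \ref{prop:rigid}.

On the other hand, $\cO(X,Y)$ is irreducible for every complex manifold $Y$.
Suppose that it is the union of Zariski closed sets $\cZ_1$ and $\cZ_2$.
A dense disc in $\cO(\D^2,Y)$ restricts to a disc in $\cO(X,Y)$, which lies in one of them, say in $\cZ_1$.
So $\cZ_1$ contains every map which extends to $\D^2$.
For any $f\in\cO(X,Y)$, the disc $t\mapsto f(t\,\cdot)$ therefore lies in $\cZ_1$ for small $|t|$, and hence for all $t\in\D$.
Letting $t\to1$, we obtain $f\in\cZ_1$.
\end{ex}

\begin{ex}\label{ex:nontaut}
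We construct a shrinkable bounded domain in $\C^2$ which is not taut.
For numbers $0<a_k<1/(2k)$ and $\varepsilon_k>0$ to be chosen, and for $z\in\overline\D$ and $1\leq i\leq k+1$, put
\begin{gather*}
m_k(z)=(1-2a_k)z+a_k,\qquad b_{k,i}=m_k^i(0),\\
T_{k,i}(z)=\max\Bigl\{\varepsilon_k\log\frac{|z-b_{k,i}|}2,\ -1+\frac{i-1}k\Bigr\}.
\end{gather*}
Then $-1\leq T_{k,i}\leq0$, $T_{k,k+1}=0$, and $T_{k,i+1}\circ m_k\leq T_{k,i}+1/k$ for $i\leq k$.
Let $v_k=\sum_{i=1}^kT_{k,i}$ and $u_k=v_1+\dots+v_k$, with $u_0=0$.

Starting from $N_0=\D$, make the following choices at step $k$, in this order.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Take $a_k$ so small that $b_{k,1},\dots,b_{k,k}\in N_{k-1}$ and $|u_{k-1}\circ m_k-u_{k-1}|\leq1/k$.
\item Take disjoint closed discs $\Delta_{k,i}\subset N_{k-1}\setminus\{0\}$ centered at $b_{k,i}$, $i\leq k$, and take $\varepsilon_k$ so small that $T_{k,i}\geq-4^{-k}/k$ off $\Delta_{k,i}$.
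\item Take an open neighborhood $N_k\subset N_{k-1}$ of $0$ which misses these discs and on which $T_{k,1}\circ m_k=-1$.
\end{enumerate}
All the discs are pairwise disjoint.
Hence $u=\lim u_k$ is a subharmonic function with $-4/3\leq u\leq0$, $u(0)\geq-1/3$ and $u(a_k)\leq-1$.
The domain
\[
X=\{(z,w)\in\D\times\C:\log|w|+u(z)<0\}
\]
is bounded and pseudoconvex.
It is not taut, since the discs $\zeta\mapsto(a_k,e\zeta)$ in $X$ converge to a disc which meets both $X$ and its complement.

The function $v_k\circ m_k$ is at most $T_{k,i}+1/k$ on $\Delta_{k,i}$, at most $-1\leq T_{j,i}$ on $\Delta_{j,i}$ for $j>k$, and at most $0$ elsewhere.
Since $\sum_{j\geq k}4^{-j}\leq1/k$, we get $v_k\circ m_k\leq\sum_{j\geq k}v_j+2/k$ from (b).
With (a), this gives $u_k\circ m_k\leq u+3/k$.
So $s_k(z,w)=(m_k(z),e^{-4/k}w)$ maps $X$ into its compact subset $\{|z|\leq1-a_k,\ \log|w|+u_k(z)\leq-1/k\}$.
As $s_k\to\id_X$, the domain $X$ is shrinkable.

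In contrast, a bounded pseudoconvex domain $\Omega$ which is strictly spirallike for a flow $\varphi_t$ is taut.
To see this, let $f:\D\to\overline\Omega$ be holomorphic with $f(0)\in\Omega$.
For small $t\in\C$, let $R(t)\leq1$ be the largest radius with $\varphi_t(f(\D_{R(t)}))\subset\Omega$.
By pseudoconvexity $-\log R$ is subharmonic, and it vanishes for real $t>0$.
A segment is not thin at its endpoint, so $R(0)=1$, that is, $f(\D)\subset\Omega$.
Thus $X$ is not biholomorphic to any of the domains in \cite[Theorem 1.2]{Kus} or in its extension \cite{ChaGor}.
\end{ex}

\begin{rem}
Theorem \ref{thm:disc} does not cover singular or non-Stein sources.
We also do not know whether every unbounded convex domain without complex lines is shrinkable.
\end{rem}

\section{Entire curves over a single source: Proof of Theorem \ref{thm:entire}}\label{sec:entire}

Recall that $Y$ is {\it Oka} if every holomorphic map from a neighborhood of a compact convex set $K\subset\C^m$, $m\in\N$, to $Y$ is a uniform limit on $K$ of entire maps.
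An $n$-dimensional manifold $Y$ is {\it strongly dominable} if for each $y\in Y$ there is a holomorphic map $H:\C^n\to Y$ with $H(0)=y$ and $dH_0$ invertible.

\begin{thm}[{\cite[Theorem 1.4]{ADGWX}}]\label{thm:ADGWX}
A complex manifold is Oka if and only if it is strongly dominable.
\end{thm}

We also need the following special case of Forstneri\v{c}'s splitting lemma.

\begin{prop}[{\cite[Lemma 2.1]{For2}}]\label{prop:split}
Let $A,B\subset\C^n$ be compact sets such that $A\cup B$ is convex and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$.
Let $U\supset A\cap B$ be open, $\eta>0$, and let $c_\nu:U\times\D_\eta^n\to\C^n$ be holomorphic maps converging uniformly to $(z,v)\mapsto v$.
Then for large $\nu$ there are holomorphic maps $a_\nu$ and $b_\nu$ from neighborhoods of $A$ and $B$ to $\C^n$, tending to $0$ uniformly on $A$ and $B$ respectively, such that $c_\nu(z,a_\nu(z))=b_\nu(z)$ near $A\cap B$.
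\end{prop}

Theorem \ref{thm:entire} will follow from the next result, in which maps need only be joined on a fixed smaller polydisc.

\begin{thm}\label{thm:joined}
Let $Y$ be a complex manifold of dimension $n$.
Assume that there is $M>1$ with the following property: for all $f,g\in\cO(\D_M^n,Y)$ and $\varepsilon>0$, there is a holomorphic map $F:\C\times\D^n\to Y$ such that $d(F(0,\cdot),f)<\varepsilon$ and $d(F(1,\cdot),g)<\varepsilon$ on $\D^n$.
Then $Y$ is strongly dominable.
\end{thm}

In the lemma below we use an entire curve to pass from a given map to a small chart, and then glue.
This idea comes from the proof of \cite[Theorem 3.3]{Kus}; enlarging one variable at a time is also part of the method of \cite{ADGWX}.
The new point is that a keyhole-shaped set gives an arbitrarily large gain in one step, which makes the fixed loss $M$ harmless.

\begin{lem}\label{lem:enlarge}
Under the assumption of Theorem \ref{thm:joined}, let $f\in\cO(\D_M^n,Y)$ and $R>1$.
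Then $f$ can be approximated uniformly on $\D_{1/2}^n$ by holomorphic maps $\D_R\times\D_{1/2}^{n-1}\to Y$.
\end{lem}

\begin{proof}
Let $E=\overline\D_{1/2}\cup[1/2,R]$ and $Q=\overline\D{}_{1/2}^{\,n}$.
By Mergelyan's theorem, there is a polynomial $\xi$ which is as close as we like to the identity on $\overline\D_{1/2}$ and to $1/2$ on $[1/2,R]$.
Put $p(z)=(\xi(z_1),z_2,\dots,z_n)$.
It suffices to approximate $f\circ p$ on $Q$.

Choose $0<\delta<1/4$ such that $|\xi|<3/4$ on $\{\dist(\cdot,E)\leq\delta\}$, and set
\[
A_1=\{\zeta\in\overline\D_R:\dist(\zeta,E)\leq\delta\},\qquad B_1=\{\zeta\in\overline\D_R:\dist(\zeta,E)\geq\delta/2\}.
\]
The sets $A=A_1\times\overline\D{}_{1/2}^{\,n-1}$ and $B=B_1\times\overline\D{}_{1/2}^{\,n-1}$ satisfy the hypotheses of Proposition \ref{prop:split}, and $Q\subset A$.
The compact sets $A_1\cap B_1$ and $\overline\D_{1/2}$ are disjoint, and their union has connected complement.
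Indeed, points with $\dist(\cdot,E)>\delta$ can leave $\overline\D_R$ radially, and $\{\dist(\cdot,E)<\delta/2\}\setminus\overline\D_{1/2}$ is a connected set which reaches beyond $\overline\D_R$.
By Runge's theorem, there is a neighborhood $U_1$ of $A_1\cap B_1$ such that polynomials can be made arbitrarily close to $0$ on $\overline\D_{1/2}$ and at the same time to $1$ on $U_1$.
Fix an open neighborhood $U\subset U_1\times\C^{n-1}$ of $A\cap B$ with $p(U)\subset\D_{3/4}^n$.

Choose $M'>M$ with $p(B)+\overline\D{}^{\,n}\subset\D_{M'}^n$, and an injective holomorphic map $g:\D_{M'}^n\to Y$, for instance a rescaled chart.
Let $F_\nu$ be given by the assumption for $f$, $g|_{\D_M^n}$ and $\varepsilon=1/\nu$.
For $v\in\D_{1/8}^n$ define
\begin{align*}
\Phi_\nu(z,v)&=F_\nu(\varphi_\nu(z_1),p(z)+v)&&\text{for }z\in p^{-1}(\D_{3/4}^n)\supset A\cup U,\\
\Psi(z,v)&=g(p(z)+v)&&\text{for $z$ in $U$ or near $B$}.
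\end{align*}
Here the polynomial $\varphi_\nu$ is chosen after $F_\nu$, so close to $0$ on $\overline\D_{1/2}$ and to $1$ on $U_1$ that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Phi_\nu(z,v)\to f(p(z)+v)$ uniformly on $Q\times\D_{1/8}^n$, and
\item $\Phi_\nu\to\Psi$ uniformly on $U\times\D_{1/8}^n$.
\end{enumerate}

By (b), the map $c_\nu(z,v)=g^{-1}(\Phi_\nu(z,v))-p(z)$ is defined on $U\times\D_{1/8}^n$ for large $\nu$ and converges uniformly to $v$.
It satisfies $\Psi(z,c_\nu(z,v))=\Phi_\nu(z,v)$ for small $v$.
With $a_\nu$ and $b_\nu$ from Proposition \ref{prop:split}, the maps $\Phi_\nu(z,a_\nu(z))$ and $\Psi(z,b_\nu(z))$ therefore agree near $A\cap B$.
They define a holomorphic map near $A\cup B=\overline\D_R\times\overline\D{}_{1/2}^{\,n-1}$.
By (a), these maps converge to $f\circ p$ uniformly on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joined}]
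Put $\mu=2M$.
After rescaling and permuting the coordinates, Lemma \ref{lem:enlarge} says the following.
A holomorphic map on the polydisc with radii $r_1,\dots,r_n$ can be approximated on the polydisc with radii $r_1/\mu,\dots,r_n/\mu$ by maps defined on a polydisc whose $i$-th radius is as large as we wish and whose other radii are $r_j/\mu$.

Given $r,R>0$, apply this for $i=1,\dots,n$ in turn, each time making the $i$-th radius at least $\mu^n\max\{r,R\}$.
We find that every holomorphic map $\D_r^n\to Y$ can be approximated uniformly on $\D_{r/\mu^n}^n$ by holomorphic maps $\D_R^n\to Y$.

Now let $y\in Y$ and $\varepsilon>0$, and start with an injective holomorphic map $f_1:\D_{\mu^n}^n\to Y$ with $f_1(0)=y$.
Choose inductively $f_j\in\cO(\D_{j\mu^n}^n,Y)$ such that $d(f_{j+1},f_j)<2^{-j}\varepsilon$ on $\D_j^n$.
The limit $H:\C^n\to Y$ is holomorphic and $\varepsilon$-close to $f_1$ on $\D^n$.
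If $\varepsilon$ is small, then $H$ takes the value $y$ with invertible differential at some point near $0$.
A translation moves this point to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
For a Stein source and an Oka target, every path component of the mapping space is $\C$-dominated by \cite[Theorem 1.3]{Kus}.
This gives $(1)\implies(2)$, and $(2)\implies(3)$ is clear.

$(3)\implies(1)$:
Let $b:X\to\C^n$ be bounded and of rank $n$ at some point.
After an affine change of coordinates in $\C^n$, there is a holomorphic map $\sigma$ from a neighborhood of $\overline\D{}^{\,n}$ to $X$ with $b\circ\sigma=\id$.
Choose $M>1$ with $b(X)\subset\D_M^n$.
For $f\in\cO(\D_M^n,Y)$, the path $t\mapsto f(tb(\cdot))$ shows that $f\circ b\in\cP$.
Hence for every $\varepsilon>0$ the open set
\[
\cU_f=\{h\in\cO(X,Y):d(h\circ\sigma,f)<\varepsilon\text{ on }\overline\D{}^{\,n}\}
\]
meets $\cP$.
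Given $f$ and $g$, condition (3) and an affine substitution yield an entire curve $G:\C\to\cO(X,Y)$ with $G(0)\in\cU_f$ and $G(1)\in\cU_g$.
The map $F(t,z)=G(t)(\sigma(z))$ is as required in Theorem \ref{thm:joined}.
Thus $Y$ is strongly dominable, and it is Oka by Theorem \ref{thm:ADGWX}.

Finally, let $X$ be shrinkable with $\dim X\geq n$.
A bounded self-map $s$ close to $\id_X$ has full rank somewhere, so a suitable linear projection of it serves as $b$.
Moreover $f\circ s\in\cP$ for all $f\in\cO(X,Y)$ and all bounded $s$, by the path $f\circ h_t\circ s$ with $h_t$ from Lemma \ref{lem:contract}.
So $\cP$ is dense in $\cO(X,Y)$.
Therefore (2) implies that $\cO(X,Y)$ is $\C$-dominated, and this in turn implies (3).
\end{proof}

\begin{ex}\label{ex:sharp}
Let $1\leq k<n$.
By Rosay and Rudin \cite[Theorem 4.5]{RosRud}, there is a closed discrete set $E\subset\C^n$ which meets the image of every holomorphic map $\C^n\to\C^n$ of generic rank $n$.
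Thus $Y=\C^n\setminus E$ is not Oka.
Nevertheless, $\cO(\Omega,Y)$ is $\C$-dominated for every convex domain $\Omega\subset\C^k$.

Indeed, the maps $G\in\cO(\C^k,\C^n)$ which avoid $E$ on a given closed ball form an open set.
This set is dense, because $E-G(\C^k)$ has measure zero and we may add a small constant to $G$.
The maps $G$ whose translates $G(\cdot+je_1)$, $j\in\N$, are dense in $\cO(\C^k,\C^n)$ form a dense $G_\delta$ set, by the Oka--Weil theorem on pairs of disjoint closed balls.
Hence some $G:\C^k\to Y$ has dense translates.
The entire curve $t\mapsto G(\cdot+te_1)|_\Omega$ lies in $\cO(\Omega,Y)$, and it is dense even in $\cO(\Omega,\C^n)$ since $\Omega$ is Runge.
\end{ex}

\section{Universal maps to all targets: Proof of Theorem \ref{thm:univ}}\label{sec:univ}

Both directions are applications of Section \ref{sec:disc}.
For the existence part we adapt the argument of \cite[Lemma 4.8]{Kus}, with Lemma \ref{lem:join} taking the place of convexity.

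\begin{proof}[Proof of Theorem \ref{thm:univ}]
$(1)\implies(2)$:
If $F:X\to\D$ is universal, then the points $F(\tau^j(x_0))$ are dense in $\D$, so $c_X(x_0,\tau^j(x_0))$ is unbounded.
Suppose that $X$ is not shrinkable.
Take $Y$ and $\cN$ from Proposition \ref{prop:rigid}, and a universal map $(f,w):X\to Y$.
Then $(f,w)\circ\tau^j\in\cN$ for some $j$, which forces $w\equiv0$.
So the whole orbit consists of maps to $X\times\{0\}$ and is not dense, a contradiction.

$(2)\implies(1)$:
By Baire's theorem, it suffices to find, for any nonempty open sets $\cU,\cV\subset\cO(X,Y)$, a map $G\in\cU$ and $j\in\N$ with $G\circ\tau^j\in\cV$.
Choose $u\in\cU$, $v\in\cV$ and a bounded $s\in\cO(X,X)$ with $u\circ s\in\cU$ and $v\circ s\in\cV$.

Take iterates $\tau_k=\tau^{j_k}$ with $c_X(x_0,\tau_k(x_0))\to\infty$.
Then there are $\varphi_k\in\cO(X,\D)$ with $\varphi_k(x_0)\to-1$ and $\varphi_k(\tau_k(x_0))\to1$.
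By Montel's theorem and the maximum principle, $\varphi_k\to-1$ and $\varphi_k\circ\tau_k\to1$ locally uniformly.
Since $s$ is bounded, we may pass to a subsequence such that $s\circ\tau_k\to s_+$ and $s\circ\tau_k^{-1}\to s_-$ in $\cO(X,X)$.

Consider the open subsets
\[
\cU_0=\{g:g\circ(s,s_-)\in\cU\},\qquad\cU_1=\{g:g\circ(s_+,s)\in\cV\}
\]
of $\cO(X\times X,Y)$.
They contain the maps $(x,x')\mapsto u(x)$ and $(x,x')\mapsto v(x')$, respectively.
As $X\times X$ is shrinkable, Lemma \ref{lem:join} gives $c\in(0,1)$ and a holomorphic map $F:\D\times X\times X\to Y$ with $F(0,\cdot,\cdot)\in\cU_0$ and $F(c,\cdot,\cdot)\in\cU_1$.
Define $G_k\in\cO(X,Y)$ by
\[
G_k(x)=F\Bigl(c\,\frac{1+\varphi_k(x)}2,\ s(x),\ s(\tau_k^{-1}(x))\Bigr).
\]
Then $G_k\to F(0,s,s_-)\in\cU$ and $G_k\circ\tau_k\to F(c,s_+,s)\in\cV$.
Hence $G=G_k$ and $j=j_k$ have the required properties for large $k$.
\end{proof}

\begin{ex}
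Let $\sigma\in\Aut\D$ have no fixed point, and consider $\tau=\sigma\times\id_X$ on $\D\times X$.
Its orbits are unbounded for the Carath\'eodory pseudodistance.
By restricting to a slice and projecting, we see that $\D\times X$ is shrinkable only if $X$ is.
Thus $\tau$ has universal maps to all complex manifolds when $X$ is the domain of Example \ref{ex:nontaut}, although $\D\times X$ is not taut.
It fails to have them when $X$ is the balanced domain of Example \ref{ex:sibony}.
\end{ex}

\end{document}
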